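\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\title{Random Volumes in Polytopes via $d+1$ Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many uniform random points does it take for their convex hull to fill most
of a high-dimensional simplex? Frieze, Pegden and Tkocz showed that
exponentially many are enough. We give a one-page proof, based on the fact that
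a point of a $d$-dimensional simplex lies in the convex hull of any set that
meets $d+1$ explicit boxes. For a convex body made of $m$ simplices, the proof
bounds the expected fraction of the volume missed by the hull of $N$ points by
$(d+1)\sqrt{(2\pi)^d m/N}$. This lowers the base of the exponential from $300$
to $7$ and makes the error exponentially small in $d$.
\end{abstract}

\section{Introduction}

Let $Q_N$ be the convex hull of independent uniform random points
$\bq_1,\dots,\bq_N$ of a convex body $X\subseteq\R^d$, and let
\[
  M_{X,N}=\frac{\Vol(X\setminus Q_N)}{\Vol(X)}
\]
be the fraction of $X$ that it misses. The question is how fast $N$ must grow
with $d$ for $M_{X,N}$ to be small.

The answer depends strongly on the shape of $X$. For the cube it was found in
\cite{DFM}. Throughout, $\gamma=0.577\ldots$ is Euler's constant.

\begin{theorem}[Dyer, F\"uredi, McDiarmid, 1992]
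Let $X=[0,1]^d$, put $\lambda=2\pi e^{-\gamma-1/2}\approx2.14$, and fix a small
$\e>0$. As $d\to\infty$, $\E M_{X,N}$ tends to $1$ for $N\le(\lambda-\e)^d$ and
to $0$ for $N>(\lambda+\e)^d$.
\end{theorem}

A ball takes far more points to fill \cite{Piv}.

\begin{theorem}[Pivovarov, 2007]
Let $X$ be a Euclidean ball in $\R^d$ and fix $\e>0$. As $d\to\infty$,
$\E M_{X,N}$ tends to $1$ for $N\le d^{(1-\e)d/2}$ and to $0$ for
$N>d^{(1+\e)d/2}$.
\end{theorem}

The main result of \cite{FPT} puts the simplex on the side of the cube. It is
stated for the $(d-1)$-dimensional simplex
$\Omega_d=\{\bx\in[0,1]^d:x_1+\dots+x_d=1\}$, with volume taken in its affine
hull, and for simplicial polytopes, those in which every facet is a simplex.

\begin{theorem}[Frieze, Pegden, Tkocz, 2020]\label{t.FPT}
For some absolute constants $c_0,C_0>0$ and all large $d$, we have
$\E M_{X,N}\le e^{-c_0\sqrt d}$ in each of the following cases:
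\begin{itemize}
\item[(a)] $X=\Omega_d$ and $N>C_0^d$;
\item[(b)] $X\subseteq\R^d$ is a convex simplicial polytope with $m$ facets and
$N>C_0^d\,m$.
\end{itemize}
\end{theorem}

These are Theorems 1.4 and 1.3 of \cite{FPT}, with reported constants
$c_0=\frac14$ and $C_0=300$. Part (b) is printed there as a bound on $M_{X,N}$
itself; we prove it both in expectation and with high probability. The original
proof isolates a typical set using order statistics of exponential variables,
conditions on sample points in caps at the vertices, and inverts a random matrix
by a power series.

General theory offers other ways to approach Theorem \ref{t.FPT}. One is the
method of B\'ar\'any and Larman \cite{BL}, which combines Macbeath regions with
Wendel's formula. Another compares half-space depth with the Cram\'er transform,
as in the work of Brazitikos, Giannopoulos and Pafis \cite{BGP}, Brazitikos and
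Chasapis \cite{BC}, Pafis \cite{Paf}, and Giannopoulos and Pafis \cite{GP}. One
then converts depth into a sample size, as in \cite{DFM,HLO}, and estimates the
transform for the simplex. This second route is more precise about the base of
the exponential, but it rests on inequalities for log-concave measures.

Our proof needs none of these tools. Its ingredients are a separating
hyperplane, a union bound and the volume of the Euclidean ball, and it gives an
inequality valid for all $d$ and $N$.

\begin{theorem}\label{t.main}
Suppose the convex body $X\subseteq\R^d$ is a union of $m$ simplices of
dimension $d$ with disjoint interiors. Then for every $N\ge1$,
\[
  \E M_{X,N}\le(d+1)\sqrt{\frac{(2\pi)^d\,m}{N}}.
\]
\end{theorem}

Theorem \ref{t.FPT} follows at once, in a stronger form.

\begin{theorem}\label{t.seven}
For all large $d$, in both cases of Theorem \ref{t.FPT} with $C_0=7$,
\[
  \E M_{X,N}\le e^{-d/20}
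  \qquad\text{and}\qquad
  \Prob\big(M_{X,N}>e^{-d/40}\big)\le e^{-d/40}.
\]
\end{theorem}

\begin{remark}
Since $d/40\ge\sqrt d/4$ for $d\ge100$, this includes the constants
$c_0=\frac14$ and $C_0=300$. The failure probabilities are summable in $d$, so
along any sequence of such instances, one for each $d$, the missed fraction
tends to $0$ almost surely.
\end{remark}

Exponentially many points are also necessary \cite[Theorem 1.7]{FPT}. The product
of coordinates that drives our upper bound gives a quick proof of this as well.

\begin{theorem}\label{t.lower}
For each $\e>0$ there is $c>0$ such that, if $X$ is a $d$-dimensional simplex
and $N\le e^{(\gamma-\e)d}$, then $\E\Vol(Q_N)\le e^{-cd}\Vol(X)$.
\end{theorem}

It was conjectured in \cite{FPT} that $e^\gamma$ is the correct base for the
simplex; we do not address that question. Section \ref{s.upper} proves Theorems
\ref{t.main} and \ref{t.seven}. Section \ref{s.lower}, on which they do not
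depend, proves Theorem \ref{t.lower}.

\section{Proof of the upper bound: Theorem \ref{t.main}}\label{s.upper}

Here is the plan. To a point $\bx$ of a simplex we attach $d+1$ boxes, each
having $\bx$ and one vertex of the simplex as opposite corners. If the sample
hits all the boxes, then its hull contains $\bx$. The volume of a box is a
product of coordinates of $\bx$, and a single integral shows that it is typically
at least an exponentially small fraction of the simplex.

The idea of enclosing a fixed $\bx$ by one sample point for each vertex comes
from \cite{FPT}, as does the passage to polytopes by triangulation. There the
$i$th point is taken from a cap at the $i$th vertex and is required to lie below
$\bx$ in the coordinates where $\bx$ is smallest. We drop the caps and compare
\emph{every} coordinate except the $i$th, which makes the enclosure
deterministic. The result is an analogue for the simplex of the classical
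empty-orthant argument of Bentley, Kung, Schkolnick and Thompson \cite{BKST}.
For polytopes of fixed dimension, see Dwyer and Kannan \cite{DK}, Dwyer
\cite{Dwy}, and \cite{BL}, where products of coordinates also govern the missed
volume. We claim no novelty for Lemma \ref{l.trap} on its own: it is a geometric
form of the fact that a finite Markov chain has a stationary distribution.

\subsection{Boxes that trap a point}

Let $T\subseteq\R^d$ be a simplex with vertices $\bv_0,\dots,\bv_d$. We write
$y_0,\dots,y_d$ for the barycentric coordinates of $\by\in T$, so that
$\by=\sum_jy_j\bv_j$ with $y_j\ge0$ and $\sum_jy_j=1$. For $\bx\in T$ and
$i=0,\dots,d$, define the \emph{box}
\[
  B_i(\bx)=\{\by\in T:\ y_j\le x_j\text{ for all }j\ne i\}.
\]

\begin{lemma}\label{l.trap}
If $\bp_i\in B_i(\bx)$ for $i=0,\dots,d$, then
$\bx\in\conv\{\bp_0,\dots,\bp_d\}$.
\end{lemma}

\begin{proof}
If not, some linear function $f$ satisfies $f(\bp_i)<f(\bx)$ for every $i$.
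Choose $i$ so that $f(\bv_i)$ is largest. For $\by\in T$ we have
\[
  f(\by)=f(\bv_i)-\sum_{j\ne i}\big(f(\bv_i)-f(\bv_j)\big)\,y_j,
\]
and the right side is nonincreasing in each $y_j$ with $j\ne i$. Hence
$f(\bp_i)\ge f(\bx)$, a contradiction.
\end{proof}

\subsection{The size of a typical box}

Let $b_i(\bx)=\Vol(B_i(\bx))/\Vol(T)$.

\begin{lemma}\label{l.size}
For each $i$, the average of $b_i(\bx)^{-1/2}$ over $\bx\in T$ is at most
$(2\pi)^{d/2}$.
\end{lemma}

\begin{proof}
By symmetry take $i=0$. The affine map $\by\mapsto(y_1,\dots,y_d)$ sends $T$ onto
\[
  S=\{\by\in[0,\infty)^d:\ y_1+\dots+y_d\le1\},
\]
which has volume $1/d!$. It sends $B_0(\bx)$ onto the whole of
$[0,x_1]\times\dots\times[0,x_d]$, because this product lies in $S$. Thus
$b_0(\bx)=d!\,x_1\cdots x_d$. Substituting $x_j=u_j^2$, we find that the average
is
\[
  t_d:=d!\int_S\frac{dx_1\cdots dx_d}{\sqrt{d!\,x_1\cdots x_d}}
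  =\sqrt{d!}\;2^d\int_{\substack{u_1,\dots,u_d\ge0\\u_1^2+\dots+u_d^2\le1}}
     du_1\cdots du_d
  =\sqrt{d!}\;\kappa_d,
\]
where $\kappa_d$ is the volume of the unit ball in $\R^d$. The standard recursion
$\kappa_d=\frac{2\pi}{d}\kappa_{d-2}$ gives $t_d\le2\pi\,t_{d-2}$ for $d\ge2$.
Since $t_0=1$ and $t_1=2<\sqrt{2\pi}$, the lemma follows.
\end{proof}

\subsection{Filling the polytope}

\begin{proof}[Proof of Theorem \ref{t.main}]
Scale so that $\Vol(X)=1$. Let $T$ be one of the $m$ simplices, let $w=\Vol(T)$,
and let $\bx$ be an interior point of $T$. Each sample point falls in $B_i(\bx)$
with probability $w\,b_i(\bx)$. If $\bx\notin Q_N$, then by Lemma \ref{l.trap}
one of the boxes contains no sample point. As
$(1-p)^N\le e^{-Np}\le(Np)^{-1/2}$ for $0<p\le1$, we get
\[
  \Prob(\bx\notin Q_N)\le\sum_{i=0}^d\big(1-w\,b_i(\bx)\big)^N
  \le\frac1{\sqrt{Nw}}\sum_{i=0}^db_i(\bx)^{-1/2}.
\]
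Integrating over $T$ and applying Lemma \ref{l.size},
\[
  \E\Vol(T\setminus Q_N)=\int_T\Prob(\bx\notin Q_N)\,d\bx
  \le(d+1)\sqrt{\frac{(2\pi)^d\,w}{N}}.
\]
Now sum over the $m$ simplices. Their volumes $w_1,\dots,w_m$ add up to $1$, so
$\sum_k\sqrt{w_k}\le\sqrt m$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.seven}]
In case (a), apply Theorem \ref{t.main} in dimension $d-1$ with $m=1$. In case
(b), apply it to the $m$ simplices obtained by joining an interior point of $X$
to the facets. Either way,
\[
  \E M_{X,N}\le(d+1)(2\pi/7)^{d/2}.
\]
This is at most $e^{-d/20}$ for large $d$, since
$\frac12\log\frac7{2\pi}=0.054\ldots>\frac1{20}$. Markov's inequality gives the
second bound.
\end{proof}

\section{Proof of the lower bound: Theorem \ref{t.lower}}\label{s.lower}

As in \cite{DFM,FPT}, we use the fact that a point of $Q_N$ cannot lie in a
half-space containing no sample point. Here the half-space can be written down
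explicitly.

\begin{proof}[Proof of Theorem \ref{t.lower}]
By affine invariance we may take $X$ to be the simplex $S$ from the proof of
Lemma \ref{l.size}. Fix an interior point $\bx$ of $S$, and let
$\ell(\by)=\sum_{j=1}^dy_j/x_j$, so that $\ell(\bx)=d$. If $\bx\in Q_N$, then some
sample point lies in $\{\by\in[0,\infty)^d:\ell(\by)\le d\}$, a simplex of volume
$d^dx_1\cdots x_d\Vol(S)$. So for any $0<s\le1$,
\[
  \Prob(\bx\in Q_N)\le\min\{1,\,Nd^dx_1\cdots x_d\}
  \le\big(Nd^dx_1\cdots x_d\big)^s.
\]
Dirichlet's integral formula states that
$\int_S(x_1\cdots x_d)^s\,d\bx=\Gamma(1+s)^d/\Gamma(d+1+sd)$. Moreover
$\Gamma(d+1+sd)\ge d!\,d^{sd}$, because $\log\Gamma$ is convex and increases by
$\log d$ from $d$ to $d+1$. Averaging over $\bx\in S$ therefore gives
\[
  \frac{\E\Vol(Q_N)}{\Vol(S)}
  \le N^s\,\frac{d!\,d^{sd}\,\Gamma(1+s)^d}{\Gamma(d+1+sd)}
  \le N^s\,\Gamma(1+s)^d.
\]
Since $\Gamma(1)=1$ and $\Gamma'(1)=-\gamma$, we can choose $s=s(\e)\in(0,1]$
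with $\log\Gamma(1+s)\le-(\gamma-\e/2)s$. For $N\le e^{(\gamma-\e)d}$ the last
bound is then at most $e^{-s\e d/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} I.~B\'ar\'any and D.~G.~Larman, Convex bodies, economic cap
coverings, random polytopes, \emph{Mathematika} 35 (1988), 274--291.

\bibitem{BKST} J.~L.~Bentley, H.~T.~Kung, M.~Schkolnick and C.~D.~Thompson, On
the average number of maxima in a set of vectors and applications,
\emph{J. ACM} 25 (1978), 536--543.

\bibitem{BC} S.~Brazitikos and G.~Chasapis, Sharp estimates for the Cram\'er
transform of log-concave measures and geometric applications, arXiv:2405.07253.

\bibitem{BGP} S.~Brazitikos, A.~Giannopoulos and M.~Pafis, Threshold for the
expected measure of random polytopes, \emph{Math. Ann.} 388 (2024);
arXiv:2208.04177.

\bibitem{Dwy} R.~A.~Dwyer, On the convex hull of random points in a polytope,
\emph{J. Appl. Probab.} 25 (1988), 688--699.

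\bibitem{DK} R.~A.~Dwyer and R.~Kannan, Convex hull of randomly chosen points
from a polytope, in \emph{Parallel Algorithms and Architectures}, Lecture Notes
in Comput. Sci. 269, Springer, 1987.

\bibitem{DFM} M.~E.~Dyer, Z.~F\"uredi and C.~McDiarmid, Volumes spanned by random
points in the hypercube, \emph{Random Structures Algorithms} 3 (1992), 91--106.

\bibitem{FPT} A.~Frieze, W.~Pegden and T.~Tkocz, Random volumes in
$d$-dimensional polytopes, \emph{Discrete Analysis} 2020:15, 17 pp.

\bibitem{GP} A.~Giannopoulos and M.~Pafis, Wet-part doubling for log-concave
probability measures, arXiv:2611.29020.

\bibitem{HLO} S.~Hayakawa, T.~Lyons and H.~Oberhauser, Estimating the probability
that a given vector is in the convex hull of a random sample,
\emph{Probab. Theory Related Fields} 185 (2023), 705--746.

\bibitem{Paf} M.~Pafis, Cram\'er transform, half-space depth and threshold
phenomena for convex bodies, arXiv:2608.29972.

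\bibitem{Piv} P.~Pivovarov, Volume thresholds for Gaussian and spherical random
polytopes and their duals, \emph{Studia Math.} 183 (2007), 15--34.

\end{thebibliography}

\end{document}
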